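\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cosets without $p'$-elements]
{Cosets without $p'$-elements and a Theorem of Goldstein and Guralnick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20, 20D06; Secondary 11T24, 14G15}

\begin{abstract}
Let $p$ be an odd prime and let $q\equiv 1 \pmod p$ be a large prime
power. We give a short proof that every subset of $\PSL_2(q)$ of
bounded size has a translate in which all elements have order
divisible by $p$. This contains the theorem of Goldstein and Guralnick
on cosets of dihedral subgroups. The irreducibility theorem on which
their proof rests is replaced by one explicit smooth point on a curve.
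\end{abstract}

\maketitle

\section{Introduction}

Paige asked whether every coset of a Sylow $2$-subgroup of a finite
group contains an element of odd order. Thompson \cite{Th} found a
counterexample in $\PSL_2(53)$ in 1967. For odd primes, Goldstein and
Guralnick \cite[Theorem 1.2]{GG} obtained the following:

\begin{theorem}\label{dihedral}
Let $p$ be an odd prime and $q$ a prime power with $p\mid q-1$ and
$p^2\nmid q-1$. Let $D\le \PSL_2(q)$ be dihedral of order $2p$. Once
$q$ is large enough in terms of $p$, some coset $gD$ with
$g\in\PSL_2(q)$ contains only elements of order divisible by $p$.
\end{theorem}

Guralnick \cite{G} used these cosets to give a negative answer to a
question of Taylor on adequate subgroups. See \cite{ZS} for recent
work on a related question of Zappa.

We know of no earlier proof of Theorem \ref{dihedral} other than the
original one. It follows Thompson in turning the problem into a system
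of equations. Most of the work is to show, by Kummer theory,
valuations and a rank computation, that the resulting variety is
irreducible. The Lang--Weil estimate then gives a solution, and a
further variety is introduced to make the determinant of $g$ a square.

Here we give a shorter proof, which yields more:

\begin{theorem}\label{main}
Let $p$ be an odd prime and $n$ a positive integer. Let
$q\equiv 1\pmod p$ be a prime power, large enough in terms of $p$ and
$n$. For every subset $H$ of $\PSL_2(q)$ of size $n$, there exists
$g\in\PSL_2(q)$ such that $gH$ contains only elements of order
divisible by $p$.
\end{theorem}

Theorem \ref{dihedral} is the case $H=D$.

The idea is that a matrix of determinant $1$ with large trace has an
eigenvalue close to its trace. We let $g$ run along a line in $\SL_2$,
so that the trace of each $gh$ has the form $\beta t+\alpha$, and we
choose the line so that no slope $\beta$ is a $p$th power. If $t$ is a
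$p$th power, then near $t=\infty$ the matrix $gh$ has an eigenvalue
equal to $\beta$ times a $p$th power. Over $\FF_q$ this observation
becomes a smooth rational point on a curve. The component through that
point has many rational points, so we never need to know whether the
curve is irreducible. The determinant is $1$ throughout. Even $q$ needs
no separate treatment, whereas the irreducibility theorem in
\cite[Section 2]{GG} excludes characteristic $2$.

From \cite{GG} we take the plan of writing each eigenvalue as a
nonresidue times a $p$th power and then counting points, but we use
none of the results of that paper. Lemma \ref{slopes} is a classical
application of Weil's bound (compare \cite{GS} for the quadratic
character). The use of a smooth rational point to single out a
component defined over the ground field is also a standard device.

\section{Finite Fields}

In this section $p$ is a prime, $n\ge1$, and $q\equiv1\pmod p$. We call
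$q$ \emph{large} if it exceeds a bound depending only on $p$ and $n$.
We quote two estimates, both consequences of the Riemann hypothesis for
curves.

\begin{enumerate}
\item[(W)] (Weil; see \cite[Theorem 5.41]{LN}.) Let $\chi$ be a
nontrivial character of $\FF_q^*$, and put $\chi(0)=0$. If
$f\in\FF_q[X]$ is squarefree of degree $m\ge1$, then
$\bigl|\sum_{s\in\FF_q}\chi(f(s))\bigr|\le(m-1)\sqrt q$.
\item[(LW)] (Lang--Weil \cite[Theorem 1]{LW}.) An absolutely
irreducible closed curve in $\PP^m$, defined over $\FF_q$ and of degree
at most $d$, has at least $q-A\sqrt q$ points over $\FF_q$, where $A$
depends only on $m$ and $d$.
\end{enumerate}

\begin{lemma}\label{slopes}
Let $f_1,\dots,f_n\in\FF_q[X]$ be polynomials of degree $1$ with
distinct roots. If $q$ is large, there exists $s\in\FF_q$ such that
every $f_i(s)$ is nonzero and is not a $p$th power in $\FF_q$.
\end{lemma}

\begin{proof}
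Let $\chi$ be a character of order $p$, and set
\[
S=\sum_{s\in\FF_q}\ \prod_{i=1}^n\bigl(1-\chi(f_i(s))\bigr).
\]
Expanding the product and applying (W) gives $|S-q|\le 2^nn\sqrt q$. If
no $s$ is as required, then the product vanishes except possibly at the
$n$ roots of the $f_i$, and so $|S|\le 2^nn$. For large $q$ these two
bounds are incompatible.
\end{proof}

\begin{lemma}\label{roots}
Let $\alpha_1,\dots,\alpha_n\in\FF_q$ and
$\beta_1,\dots,\beta_n\in\FF_q^*$. If $q$ is large, there exists
$t\in\FF_q$ such that, for every $i$, the polynomial
\[
X^2-(\beta_it+\alpha_i)X+1
\]
has a root of the form $\beta_iz_i^p$ with $z_i\in\FF_q^*$.
\end{lemma}

\begin{proof}
Let $V\subset\PP^{n+1}$, with coordinates $(x:y:z_1:\dots:z_n)$, be the
set of common zeros over $\overline{\FF}_q$ of the forms
\[
F_i=(\beta_iz_i^p)^2-(\beta_ix^p+\alpha_iy^p)(\beta_iz_i^p)+y^{2p},
\qquad 1\le i\le n.
\]
It suffices to find an $\FF_q$-point of $V$ with $y\ne0$. Indeed, we
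may then scale so that $y=1$ and take $t=x^p$; the equation $F_i=0$
forces $z_i\ne0$.

The point $O=(1:0:1:\dots:1)$ lies on $V$. At $O$ the matrix
$(\partial F_i/\partial z_j)$ is diagonal, with nonzero diagonal
entries $p\beta_i^2$. By the Jacobian criterion, $V$ is smooth of
dimension $1$ at $O$. Hence $O$ lies on exactly one irreducible
component $C$ of $V$, and $C$ is a curve. The $q$th power Frobenius map
permutes the components of $V$ and fixes $O$. It therefore preserves
$C$, so $C$ is defined over $\FF_q$.

By B\'ezout's inequality \cite[Example 12.3.1]{F}, the degree of $C$ is
at most the product $(2p)^n$ of the degrees of the $F_i$. So by (LW),
$C$ has more than $(p+1)^n$ points over $\FF_q$ when $q$ is large. But
on $y=0$ the equations read $z_i^p(z_i^p-x^p)=0$. They force $x\ne0$
and have at most $(p+1)^n$ projective solutions. Thus some
$\FF_q$-point of $C$ has $y\ne0$.
\end{proof}

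\section{Translates of Subsets}

\begin{proof}[Proof of Theorem \ref{main}]
Write $H=\{h_1,\dots,h_n\}$, and let $\PSL_2(q)$ act on $\PP^1(\FF_q)$.
We may replace $H$ by $uHv$ for any $u,v\in\PSL_2(q)$, because $g(uhv)$
is conjugate to $(vgu)h$. For $i\ne j$, the element $h_i^{-1}h_j$ fixes
at most two points. So for $q>n^2$ we can choose $v$ so that the $n$
points $h_iv(\infty)$ are distinct, and then $u$ so that no
$uh_iv(\infty)$ equals $\infty$. Lifting to $\SL_2(q)$, we may
therefore assume that
\[
h_i=\begin{pmatrix}a_i&b_i\\ c_i&d_i\end{pmatrix},
\]
where the $c_i$ are nonzero and the ratios $a_i/c_i$ are distinct.

For $s,t\in\FF_q$, put
\[
g=\begin{pmatrix}t&st-1\\ 1&s\end{pmatrix}\in\SL_2(q).
\]
Then $\tr(gh_i)=\beta_it+\alpha_i$, where
\[
\beta_i=a_i+c_is,\qquad \alpha_i=b_i-c_i+d_is.
\]
By Lemma \ref{slopes}, choose $s$ so that no $\beta_i$ is zero or a
$p$th power. By Lemma \ref{roots}, choose $t$ so that each $gh_i$ has
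an eigenvalue $\lambda_i=\beta_iz_i^p$ with $z_i\in\FF_q^*$.

Now $\lambda_i$ is not a $p$th power in $\FF_q^*$, so its order is
divisible by $p$. If the image of $gh_i$ in $\PSL_2(q)$ has order $m$,
then $\lambda_i^{2m}=1$. As $p$ is odd, $p$ divides $m$.
\end{proof}

Only the last sentence uses that $p$ is odd. If $p=2$ and
$q\equiv1\pmod4$, then the nonsquare $\lambda_i$ has order divisible by
$4$, and $m$ is again even. So Theorem \ref{main} also holds in this
case. For large $q\equiv5\pmod8$, we may take $H$ to be a Sylow
$2$-subgroup or its normalizer $A_4$. This gives examples of the kinds
found in \cite{Th} and \cite[Theorem 1.3]{GG}, with no computation.

\end{document}
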